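\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}
\let\epsilon\varepsilon

\titleformat{\section}{\centering\normalfont\Large\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\centering\normalfont\large\scshape}{}{0em}{}

\title{\scshape A short proof of existence and smoothness \\ for extremizers of convolution \\ with compactly supported measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

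\maketitle
\vspace{-3em}

\begin{abstract}
We give a short, elementary proof of a theorem of Tautges on convolution with a compactly supported probability measure with power Fourier decay.
At non-endpoint exponents $p<q$, normalized extremizing sequences for the $L^p\to L^q$ inequality are precompact up to translation, and every extremizer is a unimodular multiple of a positive, bounded, smooth function.
One average over translates of a ball replaces the profile decomposition, and the ordinary chain rule replaces the product and composition estimates in fractional Sobolev spaces.
\end{abstract}

\section{Introduction}

Throughout, $\X$ is either $\R^d$ or $\T^d$, with $d\geq1$, and functions may be complex-valued. A probability measure $\sigma$ on $\X$ defines the operator
\[
    Tf(x)=\int_\X f(x-y)\,d\sigma(y).
\]
Write $\|T\|_{p,q}$ for its norm from $L^p(\X)$ to $L^q(\X)$. The pair $(p,q)$ is \textit{non-endpoint} if $(\frac1p,\frac1q)$ is an interior point of
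\[
    R(T)=\{(\tfrac1r,\tfrac1s)\in[0,1]^2:\|T\|_{r,s}<\infty\}.
\]
A function $f\neq0$ in $L^p(\X)$ is an \textit{extremizer} if $\|Tf\|_q=\|T\|_{p,q}\|f\|_p$. A \textit{normalized extremizing sequence} satisfies $\|f_n\|_p=1$ and $\|Tf_n\|_q\to\|T\|_{p,q}$.

\begin{theorem}[Tautges \cite{Tautges}]\label{T: main}
Suppose that $\sigma$ has compact support, that $|\widehat\sigma(\xi)|\lesssim\langle\xi\rangle^{-\alpha}$ for some $\alpha>0$, and that the pair $1<p<q<\infty$ is non-endpoint.
Then every normalized extremizing sequence is precompact in $L^p(\X)$, after translating its terms if $\X=\R^d$. Consequently there is an extremizer.

Moreover, every extremizer $f$ is bounded and agrees almost everywhere with an infinitely differentiable function, and there is $\omega_0\in\C$ with $|\omega_0|=1$ such that $\omega_0f$ is real and $\inf_W\omega_0f>0$ for each compact $W\subset\X$.
\end{theorem}

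Existence theorems of this kind are known in several neighboring settings.
Fanelli, Vega, and Visciglia treated non-endpoint Fourier extension inequalities (\cite{FVV}), and Christ treated convolution with the paraboloid (\cite{Christ}).
Kalachev and Sadov proved that convolution with any kernel in $L^r(\R^d)$, $1<r<\infty$, has extremizers at the non-boundary exponents of Young's inequality (\cite{KS}).
Sadov extended this to operator-norm limits of convolutions with bounded, compactly supported kernels (\cite{Sadov}).
Our $T$ is such a limit, so on $\R^d$ the existence of an extremizer can also be read from his theorem. We do not use that result.
Smoothness of extremizers was proved for the paraboloid by Christ and Xue (\cite{ChristXue}).
The only proof of the whole of Theorem \ref{T: main} that we know is the original one.

We shorten that proof in three places.
The first is the concentration of near-extremizers on a single ball.
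In \cite{Tautges} this comes from an iterative profile decomposition followed by a grouping of the profiles. In \cite{KS} it comes from cutting along well-chosen hyperplanes.
Both arguments are in the spirit of concentration compactness (\cite{Lions}), and both rest on the inequality $q>p$ and the locality of the operator.
We use the same two facts, but apply the $L^p\to L^q$ inequality on a large ball and integrate over its center.
The loss tends to zero with growing radius, so one step captures almost all of the mass (Lemma \ref{L: average}).
The idea of averaging a localized inequality over translations is borrowed from Lieb (\cite{Lieb}).

The second concerns pointwise bounds.
We keep Tautges's plan of iterating the Euler--Lagrange equation with Jensen's inequality until a continuous convolution power of $\sigma$ appears; convolution powers were used to spread positivity already in \cite{Christ}.
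By first raising the equation to a small or a large power, we obtain the lower and the upper bound from one computation, with no duality reduction to $q\geq2$.
Proving the lower bound first makes the constancy of the argument a short corollary, and the gain in integrability becomes multiplication of the exponent by a fixed number.

The third is smoothness.
The bootstrap in \cite{Tautges} uses interpolation of Bessel potential spaces, the Kato--Ponce inequality, and composition theorems in those spaces.
We measure regularity by the rate of approximation by smooth functions, as in Bernstein's classical inverse theorems.
Composition is then handled by the chain rule, much as in Meyer's proof of the composition theorem (\cite{Meyer}), and convolution is handled by Plancherel's theorem.

Apart from basic integration theory and Fourier analysis, we use only the Riesz--Thorin and Arzel\`a--Ascoli theorems, the inclusion $\bigcap_kH^k\subset C^\infty$, and two properties of $L^p$ for $1<p<\infty$: bounded sequences have weakly convergent subsequences, and $f_n\rightharpoonup f$ together with $\|f_n\|_p\to\|f\|_p$ implies $f_n\to f$.

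\subsection{Notation}

The hypotheses of Theorem \ref{T: main} are in force from now on. We may assume that $\alpha\leq1$, and we put $A=\|T\|_{p,q}>0$.
Let $B(z,R)$ be the open ball of radius $R$ about $z$, and let $B_R=B(0,R)$. On the torus, $B_R=\T^d$ for large $R$, and frequencies lie in $\Z^d$ with counting measure.
Fix $\rho>0$ with $\supp\sigma\subset B_\rho$.

The adjoint $T^*$ is convolution with the reflected measure $\widetilde\sigma$, and $\|T^*\|_{q',p'}=A$.
By Fubini's theorem, $T$ and $T^*$ preserve almost-everywhere inequalities between non-negative functions, which may take the value $+\infty$. Pointwise statements are meant almost everywhere unless the functions are continuous.

Fix a smooth probability density $\varphi$ supported in the unit ball of $\R^d$. For $0<\epsilon<1$, let $\varphi_\epsilon=\epsilon^{-d}\varphi(\cdot/\epsilon)$, periodized if $\X=\T^d$, and let $T_\epsilon u=\varphi_\epsilon*Tu$.

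\section{Near-extremizer concentration}

In this section $\X=\R^d$.

\begin{lemma}\label{L: average}
If $\|f\|_p=1$ and $R>\rho$, then
\[
    \sup_{z\in\R^d}\|f\|_{L^p(B(z,R))}^{q-p}\geq\Big(1-\frac\rho R\Big)^d\,\frac{\|Tf\|_q^q}{A^q}.
\]
\end{lemma}
\begin{proof}
Call the left side $m$. On $B(z,R-\rho)$ we have $Tf=T(\Ind_{B(z,R)}f)$, so
\[
    \int_{B(z,R-\rho)}|Tf|^q\leq A^q\|f\|_{L^p(B(z,R))}^q\leq A^qm\int_{B(z,R)}|f|^p.
\]
Integrating over $z\in\R^d$ gives $|B_{R-\rho}|\,\|Tf\|_q^q\leq A^qm\,|B_R|$.
\end{proof}

\begin{lemma}\label{L: tight}
The terms of a normalized extremizing sequence $f_n$ can be translated so that
\begin{equation}\label{E: tight}
    \lim_{R\to\infty}\limsup_{n\to\infty}\|f_n\|_{L^p(\X\setminus B_R)}=0.
\end{equation}
\end{lemma}
\begin{proof}
Let $0<\delta\leq\frac12$. By Lemma \ref{L: average}, there is $R_\delta$ such that, for all large $n$, some ball of radius $R_\delta$ carries more than $1-\delta$ of the integral $\int|f_n|^p=1$.
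Translate $f_n$ so that the ball for $\delta=\frac12$ is centered at the origin.
Two balls that each carry more than half of the integral must meet, so the ball for any other $\delta$ lies in $B(0,R_{1/2}+2R_\delta)$.
\end{proof}

\section{Extremizing sequences are precompact}

From here on $\X$ is again $\R^d$ or $\T^d$.
Since $|\widehat\sigma(\xi)|\,|1-\widehat\varphi(\epsilon\xi)|\lesssim\langle\xi\rangle^{-\alpha}\min\{1,\epsilon|\xi|\}\leq\epsilon^\alpha$, Plancherel's theorem gives
\begin{equation}\label{E: approx}
    \|T-T_\epsilon\|_{2,2}\lesssim\epsilon^\alpha.
\end{equation}

\begin{lemma}\label{L: compact}
For each $R>0$, the operator $u\mapsto T(\Ind_{B_R}u)$ is compact from $L^p(\X)$ to $L^q(\X)$.
\end{lemma}
\begin{proof}
As $(p,q)$ is non-endpoint, $(\frac1p,\frac1q)$ lies strictly between $(\frac12,\frac12)$ and some point $(\frac1{p_1},\frac1{q_1})\in R(T)$.
We have $\|T-T_\epsilon\|_{p_1,q_1}\leq2\|T\|_{p_1,q_1}$, so \eqref{E: approx} and the Riesz--Thorin theorem show that $\|T-T_\epsilon\|_{p,q}\to0$ as $\epsilon\to0$.
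The kernel $\varphi_\epsilon*\sigma$ of $T_\epsilon$ is smooth and compactly supported, so $u\mapsto T_\epsilon(\Ind_{B_R}u)$ is compact by the Arzel\`a--Ascoli theorem.
A norm limit of compact operators is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}, precompactness and existence]
Let $f_n$ be a normalized extremizing sequence.
We may assume \eqref{E: tight}: on $\R^d$ by Lemma \ref{L: tight}, and on $\T^d$ trivially.
Any subsequence has a further subsequence, still written $f_n$, that converges weakly to some $f$ with $\|f\|_p\leq1$.
By Lemma \ref{L: compact}, $T(\Ind_{B_R}f_n)\to T(\Ind_{B_R}f)$ in $L^q(\X)$ for every $R$. Hence
\[
    A=\lim_{n\to\infty}\|Tf_n\|_q\leq A\|f\|_p+A\limsup_{n\to\infty}\|f_n\|_{L^p(\X\setminus B_R)}.
\]
Letting $R\to\infty$ gives $\|f\|_p=1$. Thus $f_n\to f$ in $L^p(\X)$, and $f$ is an extremizer.
\end{proof}

\section{Extremizers are positive}

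Let $K_N=(\widetilde\sigma*\sigma)^{*N}$. This is a compactly supported probability measure, and $(T^*T)^Nu=K_N*u$.

\begin{lemma}\label{L: kernel}
For each $R>0$ there is $N$ such that $K_N$ is a continuous function with $\inf_{B_R}K_N>0$.
\end{lemma}
\begin{proof}
If $2n\alpha>d$, then $\widehat{K_n}=|\widehat\sigma|^{2n}$ is integrable, so $K_n$ is continuous and $K_n(0)=\int|\widehat\sigma|^{2n}>0$.
Thus $K_n>0$ on some ball $B_\delta$, and the continuous function $K_{mn}=K_n^{*m}$ is positive on $B_{m\delta}$. Take $m\delta>R$.
\end{proof}

Let $f\geq0$ be an extremizer, and let $g=(Tf)^{q-1}$. Then
\[
    \|Tf\|_q^q=\int f\,T^*g\leq\|f\|_p\|T^*g\|_{p'}\leq A\|f\|_p\|Tf\|_q^{q-1}=\|Tf\|_q^q.
\]
Equality in H\"older's inequality forces $T^*g=cf^{p-1}$ for some $c>0$.
Replacing $f$ by $tf$ multiplies $c$ by $t^{q-p}$. We may therefore scale each non-negative extremizer so that its Euler--Lagrange equation reads
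\begin{equation}\label{E: EL}
    f^{p-1}=T^*\big((Tf)^{q-1}\big),
\end{equation}
and we always do so.
We combine this equation with Jensen's inequality, which holds for both $T$ and $T^*$: for $u\geq0$,
\begin{equation}\label{E: Jensen}
    (Tu)^t\leq T(u^t)\quad\text{if }t\geq1,\qquad (Tu)^t\geq T(u^t)\quad\text{if }0<t\leq1.
\end{equation}

\begin{lemma}\label{L: two-sided}
Let $\gamma=\frac{q-1}{p-1}>1$ and $r=\min\{1,p-1\}$. If $f\geq0$ satisfies \eqref{E: EL}, then for all $N\geq1$,
\[
    f^p\leq K_N*f^{p\gamma^N}\qquad\text{and}\qquad f^{r/\gamma^N}\geq K_N*f^r.
\]
\end{lemma}
\begin{proof}
For $t\geq p$, both $\frac t{p-1}$ and $\gamma t$ are at least $1$, so \eqref{E: EL} and \eqref{E: Jensen} give
\[
    f^t=\Big(T^*\big((Tf)^{q-1}\big)\Big)^{\frac t{p-1}}\leq T^*\big((Tf)^{\gamma t}\big)\leq T^*T(f^{\gamma t}).
\]
For $0<t\leq r/\gamma$, both exponents are at most $1$, and both inequalities reverse.
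Iterate $N$ times, starting from $t=p$ in the first case and from $t=r/\gamma^N$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}, positivity]
Suppose first that the extremizer $f$ is non-negative. Take any $R$ so large that $\int_{B_R}f^r>0$, and choose $N$ by Lemma \ref{L: kernel} for the radius $2R$. By Lemma \ref{L: two-sided},
\begin{equation}\label{E: lower}
    f(x)^{r/\gamma^N}\geq\Big(\inf_{B_{2R}}K_N\Big)\int_{B_R}f^r>0\qquad\text{for almost every }x\in B_R.
\end{equation}
So $f$ has a positive essential infimum on every ball.

Now let $f$ be any extremizer. Since $|Tf|\leq T|f|$, the function $|f|$ is also an extremizer, and $|Tf|=T|f|$.
By \eqref{E: lower}, $|f|$ and $T|f|$ are positive almost everywhere. It remains to show that $\omega=f/|f|$ is constant.
Put $\theta=Tf/|Tf|$. Equality in the triangle inequality $|Tf|\leq T|f|$ means that
\[
    \omega(x-y)=\theta(x)\qquad\text{for $dx\otimes d\sigma$-almost every }(x,y).
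\]
Integrating in $y$ gives $T\omega=\theta$. Substituting $x+y$ for $x$ and then integrating gives $T^*\theta=\omega$. Hence $\omega=K_N*\omega$ for every $N$.
Given $R$, choose $N$ as in Lemma \ref{L: kernel}. Then $K_N*\omega$ is continuous, and so has modulus one everywhere. At the origin this says that
\[
    \Big|\int K_N(-y)\,\omega(y)\,dy\Big|=1=\int K_N(-y)\,|\omega(y)|\,dy,
\]
which forces $\omega$ to be constant almost everywhere on $B_R$. As $R$ is arbitrary, $\omega$ is constant, and we take $\omega_0=\overline\omega$.
\end{proof}

\section{Extremizers are bounded and smooth}

By the previous section, we need only consider a non-negative extremizer $f$ satisfying \eqref{E: EL}.

\begin{lemma}\label{L: bounded}
We have $f\in L^\infty(\X)$.
\end{lemma}
\begin{proof}
As $(p,q)$ is non-endpoint, $T$ maps $L^p$ to $L^{\lambda q}$ for some $\lambda>1$.
Suppose that $f\in L^{sp}$, where $s\geq1$.
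By \eqref{E: Jensen}, $(Tf)^s\leq T(f^s)\in L^{\lambda q}$. In other words, $g=(Tf)^{q-1}$ satisfies $g^{\lambda s}\in L^{q'}$.
By \eqref{E: EL} and \eqref{E: Jensen},
\[
    f^{\lambda s(p-1)}=(T^*g)^{\lambda s}\leq T^*(g^{\lambda s})\in L^{p'},
\]
so $f\in L^{\lambda sp}$.
Starting from $s=1$, we find that $f\in L^{\lambda^jp}$ for all $j\geq0$, and hence $f\in L^t$ for all $p\leq t<\infty$.
For any $N$ furnished by Lemma \ref{L: kernel}, Lemma \ref{L: two-sided} now gives $f^p\leq\|K_N\|_\infty\int f^{p\gamma^N}<\infty$.
\end{proof}

For $s\geq0$, let $\cA_s$ be the set of real-valued $u\in L^\infty(\X)$ with the following property. For every $R>0$ there are smooth real-valued functions $u_\epsilon$, $0<\epsilon<1$, such that
\begin{equation}\label{E: class}
    \|u-u_\epsilon\|_{L^2(B_R)}=O(\epsilon^s)\qquad\text{and}\qquad\|\partial^\beta u_\epsilon\|_\infty=O(\epsilon^{-|\beta|})\quad\text{for all multi-indices }\beta\geq0.
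\end{equation}
The constants may depend on everything except $\epsilon$.
The sets $\cA_s$ decrease with $s$, and taking $u_\epsilon=0$ shows that every bounded real-valued function lies in $\cA_0$.

\begin{lemma}\label{L: classes}
Let $s\geq0$.
\begin{enumerate}
    \item If $u\in\cA_s$, then $Tu$ and $T^*u$ belong to $\cA_{s+\alpha}$.
    \item If $u\in\cA_s$ has a positive essential infimum on every ball, then $u^a\in\cA_s$ for all $a>0$.
    \item If $u\in\cA_k$ for all $k\in\N$, then $u$ agrees almost everywhere with a smooth function.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Given $R$, take $u_\epsilon$ as in \eqref{E: class} for the radius $R+\rho$, and put
\[
    w_\epsilon=\Ind_{B_{R+\rho}}(u-u_\epsilon),\qquad v_\epsilon=Tu_\epsilon+T_\epsilon w_\epsilon.
\]
Since $\|w_\epsilon\|_\infty=O(1)$, we have $\|\partial^\beta v_\epsilon\|_\infty\leq\|\partial^\beta u_\epsilon\|_\infty+\|\partial^\beta\varphi_\epsilon\|_1\|w_\epsilon\|_\infty=O(\epsilon^{-|\beta|})$.
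On $B_R$ we have $Tu-v_\epsilon=(T-T_\epsilon)w_\epsilon$, whose $L^2$ norm is $O(\epsilon^{s+\alpha})$ by \eqref{E: approx}. The same argument applies to $\widetilde\sigma$.

2. Given $R$, choose a real-valued $\Phi\in C_c^\infty(\R)$ with $\Phi(t)=t^a$ on the essential range of $u|_{B_R}$, which is a compact subset of $(0,\infty)$. We approximate $u^a$ by $\Phi(u_\epsilon)$.
On $B_R$ we have $|u^a-\Phi(u_\epsilon)|\leq\|\Phi'\|_\infty|u-u_\epsilon|$.
By the chain rule, $\partial^\beta(\Phi(u_\epsilon))$ is a finite sum of terms $\Phi^{(j)}(u_\epsilon)\,\partial^{\beta_1}u_\epsilon\cdots\partial^{\beta_j}u_\epsilon$ with $\beta_1+\dots+\beta_j=\beta$, and each is $O(\epsilon^{-|\beta|})$.

3. Let $\chi\in C_c^\infty(B_R)$ and $k\in\N$, and take $u_\epsilon$ as in \eqref{E: class} with $s=k$. For $M>1$ and $\epsilon=M^{-1/2}$,
\[
    \|\widehat{\chi u}\|_{L^2(|\xi|\geq M)}\lesssim\|\chi(u-u_\epsilon)\|_2+M^{-k}\|\chi u_\epsilon\|_{H^k}=O(\epsilon^k+M^{-k}\epsilon^{-k})=O(M^{-k/2}).
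\]
Summing over dyadic $M$ shows that $\chi u\in H^m$ for all $m<k/2$. Since $k$, $R$, and $\chi$ are arbitrary, $u$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}, smoothness]
By Lemma \ref{L: bounded}, $f\in\cA_0$.
By \eqref{E: lower}, $f$ has a positive essential infimum on every ball, and so does $Tf$, because $\sigma$ is a probability measure with compact support.
Parts 1 and 2 of Lemma \ref{L: classes}, together with \eqref{E: EL}, therefore give
\[
    f\in\cA_s\ \Longrightarrow\ (Tf)^{q-1}\in\cA_{s+\alpha}\ \Longrightarrow\ f=\Big(T^*\big((Tf)^{q-1}\big)\Big)^{\frac1{p-1}}\in\cA_{s+2\alpha}.
\]
Thus $f$ lies in every $\cA_s$, and it is smooth by part 3.
For the smooth representative, \eqref{E: lower} holds at every point of $B_R$, so $\inf_Wf>0$ for each compact $W$.
\end{proof}

\end{document}
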